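# Rouquier Blocks and Contents for Cyclotomic Ariki–Koike Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Lusztig's families of characters of a Weyl group are the blocks of its Iwahori–Hecke algebra over a suitable ring (cf. [Rou]). The same ring can be used for any cyclotomic Hecke algebra, and the resulting *Rouquier blocks* serve as families of characters for the complex reflection groups.

The irreducible characters of $G(d,1,r)$ are labelled by symbols with $d$ rows. Broué and Kim (cf. [BK]) proposed the following *content rule*: two characters lie in the same Rouquier block if and only if their symbols have the same entries, counted with multiplicity. The same rule defines the Calogero–Moser families of $G(d,1,r)$ for the corresponding parameters (cf. [GoMa], [Mar]). Its validity therefore decides whether the Hecke algebra and the Cherednik algebra produce the same families.

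Chlouveraki (cf. [Ch1], [Ch2]) showed that the rule can fail when $d$ is not a prime power. She proved it for the spetsial parameters, and she described the Rouquier blocks in general as the classes of an equivalence relation generated by the essential hyperplanes. This leaves three questions. For which parameters is the rule true? How often does it fail for the other parameters? Can it be repaired by replacing the content with a finer invariant of the same kind? We answer all three.

To state the results, consider the specialization $u_a\mapsto\zeta_d^a q^{m_a}$, $x\mapsto q$. Let $\Gamma$ be the graph on $\mathbb Z/d\mathbb Z$ in which two distinct elements are adjacent when their difference has prime power order.

**Theorem A.** *The content rule holds in all ranks at most $r$ if and only if any two indices $s,t$ with $0\le m_t-m_s<r$ are joined by a path in $\Gamma$ whose vertices $u$ all satisfy $m_s\le m_u\le m_t$.*

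**Theorem B.** *Fix $d$ and the $m_a$. In all ranks, the content classes which are not Rouquier blocks have size bounded by an explicit constant. The proportion of the characters of $G(d,1,r)$ lying in such classes tends to $0$ as $r\to\infty$.*

**Theorem C.** *The sliding puzzle on any finite connected graph occurs inside a content class: its positions can be identified with characters so that two positions can be reached from each other if and only if they lie in the same Rouquier block. Consequently, no invariant which is additive over the rows of a symbol can classify the Rouquier blocks in general.*

In the first section, we restate Chlouveraki's description in terms of switches of $0$–$1$ matrices, in the sense of Ryser [Ry]. Sections 2, 3 and 4 contain the proofs of Theorems A, B and C. The first two are proved for more general specializations.

These results concern the infinite series only. They fall short of the wider aims behind [Ch2], such as a construction of the Spetses, and they do not give a closed description of the blocks inside every exceptional content class.

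## 1. On Symbols and Switches

In this section, we fix the notation and reduce the study of the Rouquier blocks to a combinatorial problem. Throughout, $d\ge 2$ and the indices $0,1,\dots,d-1$ are identified with the elements of $\mathbb Z/d\mathbb Z$.

### 1.1 Cyclotomic Ariki–Koike algebras

The generic Ariki–Koike algebra $\mathcal H_{d,r}$ is generated by $\mathbf s,\mathbf t_1,\dots,\mathbf t_{r-1}$, subject to the braid relations of type $B_r$ and to
$$(\mathbf s-u_0)\cdots(\mathbf s-u_{d-1})=0,\qquad(\mathbf t_i-x)(\mathbf t_i+1)=0.$$
We fix integers $m_0,\dots,m_{d-1}$ and $n\neq0$, and consider the specialization
$$\phi:\quad u_a\mapsto\zeta_d^aq^{m_a},\qquad x\mapsto q^n.$$
The *Rouquier blocks in rank $r$* are the blocks of $(\mathcal H_{d,r})_\phi$ over $\mathbb Z[\zeta_d][q,q^{-1},(q^k-1)^{-1}_{k\ge1}]$. We regard them as sets of $d$-partitions of $r$.

**Definition 1.1.** The *charge* of an index $a$ is $c_a:=m_a/n$. We denote by $\Gamma$ the graph on $\mathbb Z/d\mathbb Z$ in which distinct indices $s,t$ are adjacent if $c_s-c_t\in\mathbb Z$ and the order of $s-t$ is a prime power.

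The condition on the order says that $\zeta_d^s-\zeta_d^t$ is not a unit of $\mathbb Z[\zeta_d]$. If $n=1$ and $d=p_1^{e_1}\cdots p_\omega^{e_\omega}$, then two elements of $\prod_i\mathbb Z/p_i^{e_i}\mathbb Z$ are adjacent exactly when they differ in one coordinate. In this case, $\Gamma$ is connected of diameter $\omega$.

### 1.2 Symbols

The *row of charge $c$* of a partition $\lambda$ is the set $\{\lambda_i-i+c\mid i\ge1\}\subset c+\mathbb Z$. The empty partition gives
$$E_c:=\{y\in c+\mathbb Z\mid y<c\}.$$
If we replace an element $a$ of a row by an element $b\in c+\mathbb Z$ outside it, we obtain another row of charge $c$, and the size of the partition increases by $b-a$.

The *symbol* of a $d$-partition $(\lambda^{(0)},\dots,\lambda^{(d-1)})$ is the family $X=(X_a)$, where $X_a$ is the row of charge $c_a$ of $\lambda^{(a)}$. We identify $d$-partitions with their symbols, and call the size of the $d$-partition the *rank* of $X$. The *content* of $X$ is the function
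$$y\mapsto|\{a\mid y\in X_a\}|.$$
A *content class* is the set of all symbols with a given content. All its elements have the same rank.

**Lemma 1.2.** *Let $X$ be a symbol of rank $r$, and let $c_t-c_s$ be a non-negative integer.*

1. *We have $|X_t\setminus X_s|-|X_s\setminus X_t|=c_t-c_s$.*
2. *If $X_s\not\subseteq X_t$, then $X_t\not\subseteq X_s$ and $c_t-c_s<r$.*

*Proof.* For sufficiently small $y\in c+\mathbb Z$, a row of charge $c$ has exactly $c-y$ elements which are at least $y$. This gives (1) and the first assertion of (2).

The largest element of $X_s$ is $\lambda^{(s)}_1-1+c_s$. The smallest element of $c_t+\mathbb Z$ outside $X_t$ is $c_t-h$, where $h$ is the number of parts of $\lambda^{(t)}$. If $X_s\not\subseteq X_t$, the first number is at least the second. Hence $c_t-c_s<\lambda^{(s)}_1+h\le r$. $\square$

**Definition 1.3.** Let $c_s-c_t\in\mathbb Z$, let $a\in X_s\setminus X_t$ and let $b\in X_t\setminus X_s$. The *switch* $(s,t;a,b)$ moves $a$ from $X_s$ to $X_t$ and moves $b$ from $X_t$ to $X_s$. It is an *edge switch* if $s$ and $t$ are adjacent in $\Gamma$. We write $X\sim Y$ if $Y$ is obtained from $X$ by a sequence of edge switches.

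Switches are reversible and preserve the content. Two rows admit no switch when one contains the other.

Ryser's theorem (cf. [Ry]) states that two finite $0$–$1$ matrices with the same row sums and column sums are related by a sequence of interchanges of submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\leftrightarrow\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We apply it to the rows in each class of charges modulo $\mathbb Z$, restricted to a large finite interval, and obtain the following.

**Lemma 1.4.** *Two symbols have the same content if and only if they are related by a sequence of switches.*

### 1.3 Rouquier blocks and switches

We use the following result of Chlouveraki ([Ch2], Theorem 5.1.1 and subsections 5.3.4 and 5.3.5; see also [Ch1]). It is our only input from representation theory.

**Theorem 1.5.** *The Rouquier blocks in rank $r$ are the classes of the equivalence relation generated by the pairs $(X,Y)$ with the following property: there exist adjacent vertices $s,t$ of $\Gamma$, with $|c_s-c_t|<r$, such that $X_a=Y_a$ for all $a\notin\{s,t\}$ and $X_s\sqcup X_t=Y_s\sqcup Y_t$ as multisets.*

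*Remark.* In the notation of [Ch2], these pairs $\{s,t\}$ correspond to the essential hyperplanes $kN+M_s-M_t=0$ containing the parameters, with $k=c_t-c_s$. The charged standard symbol used there is obtained from $(X_s,X_t)$ by deleting the largest half-line contained in both rows and translating. Its number of entries determines the deleted half-line, so the two notions of content are equivalent.

**Proposition 1.6.** *Two symbols $X$ and $Y$ lie in the same Rouquier block if and only if $X\sim Y$.*

*Proof.* By Lemma 1.2, an edge switch gives a pair as in Theorem 1.5. Conversely, let $(X,Y)$ be such a pair. The sets $X_s\setminus Y_s$ and $Y_s\setminus X_s$ have the same finite cardinality. The first is contained in $X_s\setminus X_t$ and the second in $X_t\setminus X_s$. We match them in any way and perform the corresponding switches. $\square$

Thus every content class is a union of Rouquier blocks. We say that *the content rule holds in rank $r$* if every content class of rank $r$ is a single block. By Lemma 1.4, this means that every switch in rank $r$ can be carried out by edge switches.

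## 2. On the Content Rule

In this section, we show that a switch can always be transmitted along a path on which the charge is monotone. We then show that the absence of such a path is detected by two hooks.

### 2.1 Transmission of switches

**Lemma 2.1.** *Suppose that the switch $(s,t;a,b)$ applies to $X$. Let $u\notin\{s,t\}$ be an index with $c_u-c_s\in\mathbb Z$. In each of the following cases, the switches listed, performed from left to right, have the same effect on $X$ as $(s,t;a,b)$.*

| Case | Hypothesis | Switches |
|---|---|---|
| 1 | $a\notin X_u$, $b\in X_u$ | $(s,u;a,b)$, $(u,t;a,b)$ |
| 2 | $a\in X_u$, $b\notin X_u$ | $(u,t;a,b)$, $(s,u;a,b)$ |
| 3 | $a,b\notin X_u$ and $y\in X_u\setminus X_s$ | $(s,u;a,y)$, $(u,t;a,b)$, $(s,u;y,b)$ |
| 4 | $a,b\in X_u$ and $y\in X_t\setminus X_u$ | $(u,t;a,y)$, $(s,u;a,b)$, $(u,t;y,b)$ |
| 5 | $a,b\in X_u$ and $y\in X_s\setminus X_u$ | $(s,u;y,b)$, $(u,t;a,b)$, $(s,u;a,y)$ |

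*Proof.* In the last three cases, the hypothesis forces $y\notin\{a,b\}$. One checks from Definition 1.3 that each switch applies to the symbol produced by the preceding one. In every case, row $u$ returns to its initial value, row $s$ loses $a$ and gains $b$, and row $t$ loses $b$ and gains $a$. $\square$

We call a path $v_0,\dots,v_k$ in $\Gamma$ *monotone* if $c_{v_0}\le\dots\le c_{v_k}$.

**Proposition 2.2.** *Suppose that there is a monotone path from $s$ to $t$. If $Y$ is obtained from $X$ by a switch between the rows $s$ and $t$, then $X\sim Y$.*

*Proof.* We may assume that the path has no repeated vertex, and we argue by induction on its length. The case of length $1$ is clear. Otherwise, let $u$ be an interior vertex, and let $(s,t;a,b)$ be the switch. By induction, every switch between $s$ and $u$, or between $u$ and $t$, can be carried out by edge switches. It is therefore enough to show that one of the cases of Lemma 2.1 occurs.

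If $X_u$ contains exactly one of $a,b$, we are in case 1 or 2. If it contains neither, then $a\in X_s\setminus X_u$. Since $c_s\le c_u$, Lemma 1.2 provides $y\in X_u\setminus X_s$, and we are in case 3. If it contains both, then $a\in X_u\setminus X_t$. Since $c_u\le c_t$, there exists $y\in X_t\setminus X_u$, and we are in case 4. $\square$

### 2.2 The criterion

**Theorem 2.3.** *Let $r\ge1$. The following assertions are equivalent:*

*(i) The content rule holds in the ranks $1,\dots,r$.*

*(ii) Whenever $c_t-c_s\in\{0,1,\dots,r-1\}$, the indices $s$ and $t$ are joined by a path in $\Gamma$ whose vertices all have charge in $[c_s,c_t]$.*

*Proof.* $(ii)\Rightarrow(i)$. We first show, by induction on $c_t-c_s$, that every pair $(s,t)$ as in (ii) is joined by a monotone path. If $c_s=c_t$, this is assertion (ii) itself. If some index $u$ satisfies $c_s<c_u<c_t$ and $c_u-c_s\in\mathbb Z$, we concatenate monotone paths from $s$ to $u$ and from $u$ to $t$.

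In the remaining case, the path given by (ii) involves only the charges $c_s$ and $c_t$. It therefore contains an edge $\{s',t'\}$ with $c_{s'}=c_s$ and $c_{t'}=c_t$. By (ii), there are paths of constant charge from $s$ to $s'$ and from $t'$ to $t$. Together with this edge, they form a monotone path.

Now consider a switch in rank at most $r$, between rows $s,t$ with $c_s\le c_t$. By Lemma 1.2, we have $c_t-c_s<r$. By Proposition 2.2, the switch can be carried out by edge switches. This proves (i).

$(i)\Rightarrow(ii)$. Let $k:=c_t-c_s\in\{0,\dots,r-1\}$ and set
$$I:=\{u\mid c_u-c_s\in\{0,1,\dots,k\}\}.$$
For $u\in I$, let $H[u]$ be the symbol whose row $u$ is
$$(E_{c_u}\setminus\{c_s-1\})\cup\{c_t\}$$
and whose other rows are the $E_{c_v}$. All the $H[u]$ have rank $k+1\le r$ and the same content. Hence (i) gives $H[s]\sim H[t]$.

Let $C$ be the connected component of $s$ in the subgraph of $\Gamma$ induced on $I$. Let $\mathcal S$ be the set of symbols $X$ such that

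- $X_v=E_{c_v}$ for all $v\notin C$,
- $E_{c_s-1}\subseteq X_u\subseteq E_{c_t+1}$ for all $u\in C$.

We claim that $\mathcal S$ is stable under edge switches. This is clear for an edge inside $C$. The two rows on an edge disjoint from $C$ are nested, so they admit no switch. Finally, let $u\in C$ be adjacent to $v\notin C$. Then $c_v-c_s\in\mathbb Z$ and $v\notin I$, so $c_v\le c_s-1$ or $c_v\ge c_t+1$. Accordingly, $X_v\subseteq X_u$ or $X_u\subseteq X_v$, and again there is no switch.

Since $H[s]\in\mathcal S$, we obtain $H[t]\in\mathcal S$. As row $t$ of $H[t]$ differs from $E_{c_t}$, we must have $t\in C$. $\square$

Theorem A is the case $n=1$.

**Example 2.4.** If $d$ is a prime power, any two distinct indices with $c_s-c_t\in\mathbb Z$ are adjacent, so the content rule always holds. The spetsial specialization has charges $(1,0,\dots,0)$ and $n=1$. A product of complete graphs remains connected when one vertex is deleted, so the rule holds for every $d$. We recover the results of [BK] and [Ch1] mentioned in the Introduction.

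**Example 2.5.** Let $d=6$, $n=1$ and $(m_a)=(0,1,2,2,2,2)$. The indices $4,2,5,3$ form a path, so the rule holds in rank $1$. The indices $0$ and $1$ are not adjacent, so it fails in rank $2$. Indeed,
$$((2),\emptyset,\emptyset,\emptyset,\emptyset,\emptyset)\quad\text{and}\quad(\emptyset,(1,1),\emptyset,\emptyset,\emptyset,\emptyset)$$
have the same content and lie in different Rouquier blocks.

## 3. On Large Families

By Lemma 2.1, only nested rows can prevent the transmission of a switch. In this section, we show that such an obstacle can always be removed temporarily, provided that the content is rich enough.

We assume that $\Gamma$ is connected, so that all charges are congruent modulo $\mathbb Z$. We denote the diameter of $\Gamma$ by $\delta$, and we set
$$g:=\max_{s,t}|c_s-c_t|,\qquad\gamma:=g+2.$$

**Definition 3.1.** An entry of a symbol is *proper* if it belongs to some row, but not to all of them. A content class is *large* if its symbols have at least $2^{\delta+2}d\gamma$ proper entries.

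The set of proper entries is finite and depends only on the content.

### 3.1 Large classes are blocks

**Lemma 3.2.** *Let $X$ belong to a large class, let $F$ be a set of two entries and let $\{s,u\}$ be an edge of $\Gamma$. There is a sequence of edge switches, none involving an element of $F$, which transforms $X$ into a symbol $X'$ with $X'_s\not\subseteq X'_u$ and $X'_u\not\subseteq X'_s$.*

*Proof.* For any symbol $Y$ and indices $v,w$, let
$$D_Y(v,w):=|(Y_v\,\triangle\,Y_w)\setminus F|.$$
By Lemma 1.2, the cardinalities of $Y_v\setminus(Y_w\cup F)$ and $Y_w\setminus(Y_v\cup F)$ differ by at most $\gamma$. Hence each of them is at least
$$\tfrac12\,(D_Y(v,w)-\gamma).\tag{$\dagger$}$$

Let $\{v',v\}$ and $\{v,w\}$ be two edges. We claim that edge switches avoiding $F$ transform $Y$ into a symbol $Z$ with
$$D_Z(v,w)+\gamma\ \ge\ \tfrac12\,(D_Y(v',v)+\gamma).\tag{$\ddagger$}$$
Set $E:=(Y_{v'}\,\triangle\,Y_v)\setminus F$. If $w=v'$ or $E=\emptyset$, we take $Z=Y$. Otherwise, set $e:=|Y_v\cap E|$ and $e':=|Y_{v'}\cap E|$, so that $e+e'=|E|$.

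Switches between $v'$ and $v$ allow us to replace $Y_v\cap E$ by any subset $A\subseteq E$ of cardinality $e$, without changing row $w$. Choose $A$ uniformly at random. Each element of $E$ lies in $A\,\triangle\,(Y_w\cap E)$ with probability $e/|E|$ or $e'/|E|$. Therefore some choice of $A$ gives $D_Z(v,w)\ge\min(e,e')$. Together with $(\dagger)$, this proves $(\ddagger)$.

Now choose a spanning tree of $\Gamma$. Every proper entry of $X$ lies in $X_v\,\triangle\,X_w$ for at least one of its $d-1$ edges $\{v,w\}$. Since
$$2^{\delta+2}d\gamma-2>(d-1)\,2^{\delta+2}\gamma,$$
there is an edge $\{v_0,v_1\}$ with $D_X(v_0,v_1)>2^{\delta+2}\gamma$.

Let $v_1,\dots,v_j=s$ be a shortest path, so that $j\le\delta+1$, and set $v_{j+1}:=u$. Applying $(\ddagger)$ at $v_1,\dots,v_j$ in turn, we reach a symbol $X'$ with $D_{X'}(s,u)+\gamma>2\gamma$. By $(\dagger)$, neither of $X'_s$ and $X'_u$ contains the other. $\square$

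**Theorem 3.3.** *Every large content class is a Rouquier block.*

*Proof.* By Lemma 1.4 and Proposition 1.6, it suffices to prove that $X\sim\sigma X$ whenever $X$ is in the class and $\sigma=(s,t;a,b)$ is a switch which applies to $X$. We argue by induction on the distance between $s$ and $t$ in $\Gamma$, the case of distance $1$ being clear.

Let $u$ be the neighbour of $s$ on a shortest path to $t$. Apply Lemma 3.2 with $F=\{a,b\}$. The switches leading from $X$ to $X'$ involve neither $a$ nor $b$. Hence $\sigma$ applies to $X'$, and the same switches lead from $\sigma X$ to $\sigma X'$.

Since neither of $X'_s$ and $X'_u$ contains the other, one of the cases 1, 2, 3, 5 of Lemma 2.1 applies to $X'$. It expresses the passage from $X'$ to $\sigma X'$ in terms of edge switches and one switch between $u$ and $t$. All intermediate symbols belong to the same large class, so the induction hypothesis applies to that switch. We obtain
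$$X\sim X'\sim\sigma X'\sim\sigma X.\qquad\square$$

### 3.2 Consequences

The following corollary is Theorem B.

**Corollary 3.4.** *Let $n=1$, let the $m_a$ be arbitrary integers and set $B:=4d^2(g+2)$.*

1. *In every rank, a content class with more than $2^{dB}$ elements is a Rouquier block.*
2. *There exists $\varepsilon>0$ such that, for all large $r$, the proportion of $d$-partitions of $r$ whose Rouquier block differs from their content class is at most $e^{-\varepsilon\sqrt r}$.*

*Proof.* Here $\delta$ is the number of prime divisors of $d$, so $2^\delta\le d$. By Theorem 3.3, a class which is not a block has fewer than $B$ proper entries. A symbol in a given class is determined by the set of rows containing each proper entry. This proves (1).

In rank $r$, all proper entries lie among the $2r+g$ integers $y$ with
$$\min_a m_a-r\le y<\max_a m_a+r.$$
A symbol is determined by its row $0$, its proper entries and the rows containing each of them. If $p$ denotes the partition function, the number of symbols of rank $r$ with fewer than $B$ proper entries is therefore at most
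$$(r+1)\,p(r)\,\bigl(1+2^d(2r+g)\bigr)^B.$$
On the other hand, there are at least $p(\lfloor r/2\rfloor)\,p(\lceil r/2\rceil)$ symbols of rank $r$. By the Hardy–Ramanujan estimate $\log p(r)\sim\pi\sqrt{2r/3}$ (cf. [HaRa]), the logarithm of the quotient is at most
$$-(\sqrt2-1+o(1))\,\pi\sqrt{2r/3}.$$
This proves (2). $\square$

## 4. On Sliding Puzzles

In this last section, we show that the exceptional classes can be complicated when $d$ and the parameters vary. The local moves which appear in the proof are those of the pair-flip model of Caha and Nagaj [CaNa], here considered on a graph.

Let $\mathcal G$ be a finite connected simple graph with vertex set $V$, where $N:=|V|\ge3$. A *position* is a bijection $\ell:V\to\{0,1,\dots,N-1\}$, and the vertex labelled $0$ is its *blank*. A *slide* exchanges the labels of the blank and of one of its neighbours. The $15$-puzzle is the case where $\mathcal G$ is the $4\times4$ grid.

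### 4.1 Realization of a puzzle

**Theorem 4.1.** *Let $d$ be a product of $N$ distinct primes and let $r:=N(N-1)/2$. There exist a specialization $\phi$ with $n=1$ and an injection $\ell\mapsto X(\ell)$ from the set of positions into one content class of rank $r$, with the following property: $X(\ell)$ and $X(\ell')$ lie in the same Rouquier block if and only if $\ell$ and $\ell'$ are related by slides.*

*Proof.* Index the prime divisors of $d$ by $V$, and write $\mathbb Z/d\mathbb Z=\prod_{v\in V}\mathbb Z/p_v\mathbb Z$, with standard generators $\epsilon_v$. We identify a vertex $v$ of $\mathcal G$ with the index $\epsilon_v$, and an edge $e=\{u,v\}$ of $\mathcal G$ with the index $\epsilon_u+\epsilon_v$. Two of these indices are adjacent in $\Gamma$ if and only if they are a vertex and an edge containing it.

Give charge $N-1$ to the vertices of $\mathcal G$ and charge $1$ to its edges. Give the remaining indices the pairwise distinct charges $N+r,\ N+2r,\dots$. By Lemma 1.2, the remaining indices take part in no switch in rank $r$.

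A *labelling* is any map $f$ from the vertices and edges of $\mathcal G$ to $\{0,\dots,N-1\}$. It defines a symbol $X(f)$ by
$$X(f)_v:=E_N\setminus\{f(v)\},\qquad X(f)_e:=E_0\cup\{f(e)\},$$
all other components being empty partitions. The partition in row $v$ is $(1^{N-1-f(v)})$.

We regard a position $\ell$ as a labelling by setting $\ell(e):=0$ for every edge $e$. The symbols $X(\ell)$ are then distinct, have rank $r$ and have the same content.

Let $v\in e$. If $f(v)\ne f(e)$, then $X(f)_e\subseteq X(f)_v$, and there is no switch between these rows. If $f(v)=f(e)$, the switches between them replace this common label by any other common label. Hence these operations on labellings are exactly the edge switches which can occur in the block of a symbol $X(\ell)$.

Let $\ell$ be a position with blank $v$, let $e=\{u,v\}$ be an edge and let $0\le y<N$. Denote by $\ell[e,y]$ the labelling obtained from $\ell$ by giving both $v$ and $e$ the label $y$. Thus $\ell[e,0]=\ell$. If $\ell'$ is obtained from $\ell$ by sliding along $e$, then
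$$\ell[e,\ell(u)]=\ell'[e,\ell(u)].$$
Therefore $X(\ell)\sim X(\ell')$.

Conversely, let $\Omega$ be an equivalence class of positions under slides. We show that the set of all labellings $\ell[e,y]$ with $\ell\in\Omega$ is stable under edge switches.

- If $y=0$, all edges have label $0$. A switch must then involve the blank, and it produces some $\ell[e',y']$.
- If $y\neq0$, no vertex has label $0$, whereas all edges other than $e$ have label $0$. A switch must then involve $e$. A switch with $v$ produces some $\ell[e,y']$. A switch with $u$ requires $y=\ell(u)$, and it produces some $\ell'[e,y']$.

This proves the stability. The only positions in this set are those of $\Omega$, and we conclude by Proposition 1.6. $\square$

**Example 4.2.** If $\mathcal G$ is a path, slides preserve the order of the non-zero labels. We obtain a content class containing at least $(N-1)!$ Rouquier blocks.

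**Example 4.3.** Wilson (cf. [Wi]) proved that, for a $2$-connected graph which is not a cycle, the positions form two classes if the graph is bipartite and one class otherwise, with the exception of one graph on seven vertices, for which they form six classes. Thus the parity obstruction of the $15$-puzzle separates two Rouquier blocks in rank $120$, and the positions on Wilson's exceptional graph fall into six blocks in rank $21$.

### 4.2 Additive invariants

Let $A$ be an abelian group. A map $\Phi$ from the $d$-partitions of $r$ to $A$ is *additive* if
$$\Phi(\lambda)=\sum_a\Phi_a(\lambda^{(a)})$$
for some maps $\Phi_a$ from partitions to $A$. The maps $\Phi_a$ may depend on $d$, $r$ and $\phi$ in any way. The content, the multiset of residues, and the content of any fixed collection of rows are all additive.

**Corollary 4.4.** *In the situation of Theorem 4.1, every additive map which is constant on Rouquier blocks takes the same value on all the symbols $X(\ell)$. In particular, for the graphs of Example 4.2, no additive map has the Rouquier blocks as its non-empty fibres.*

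*Proof.* Let $\Phi$ be such a map. There exist $\kappa\in A$ and maps $\psi_v:\{0,\dots,N-1\}\to A$, with $\psi_v(0)=0$, such that
$$\Phi(X(\ell))=\kappa+\sum_{v\in V}\psi_v(\ell(v)).$$
Let $u,v$ be adjacent in $\mathcal G$ and let $y\neq0$. Choose a position with $\ell(v)=0$ and $\ell(u)=y$. Invariance under the slide along $\{u,v\}$ gives $\psi_u(y)=\psi_v(y)$.

Since $\mathcal G$ is connected, all the $\psi_v$ coincide with one map $\psi$. Hence
$$\Phi(X(\ell))=\kappa+\sum_{y=0}^{N-1}\psi(y),$$
which does not depend on $\ell$. $\square$

Theorem 4.1 and Corollary 4.4 prove Theorem C for $N\ge3$. For $N\le2$, all positions are equivalent, and we may take one or both characters of $G(2,1,1)$ with $m_0=m_1$.

## Bibliography

[BK] M. Broué, S. Kim, *Familles de caractères des algèbres de Hecke cyclotomiques*, Adv. Math. 172 (2002), 53–136.

[CaNa] L. Caha, D. Nagaj, *The pair-flip model: a very entangled translationally invariant spin chain*, preprint, 2018.

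[Ch1] M. Chlouveraki, *Rouquier blocks of the cyclotomic Ariki–Koike algebras*, Algebra Number Theory 2 (2008), 689–720.

[Ch2] M. Chlouveraki, *Blocks and Families for Cyclotomic Hecke Algebras*, Lecture Notes in Mathematics 1981, Springer, 2009.

[GoMa] I. Gordon, M. Martino, *Calogero–Moser space, restricted rational Cherednik algebras and two-sided cells*, Math. Res. Lett. 16 (2009), 255–262.

[HaRa] G. H. Hardy, S. Ramanujan, *Asymptotic formulae in combinatory analysis*, Proc. London Math. Soc. 17 (1918), 75–115.

[Mar] M. Martino, *The Calogero–Moser partition and Rouquier families for complex reflection groups*, J. Algebra 323 (2010), 193–205.

[Rou] R. Rouquier, *Familles et blocs d'algèbres de Hecke*, C. R. Acad. Sci. Paris 329 (1999), 1037–1042.

[Ry] H. J. Ryser, *Combinatorial properties of matrices of zeros and ones*, Canad. J. Math. 9 (1957), 371–377.

[Wi] R. M. Wilson, *Graph puzzles, homotopy, and the alternating group*, J. Combin. Theory Ser. B 16 (1974), 86–96.
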